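\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{tw*}{Theorem}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lemma}[tw]{Lemma}
\newtheorem{pro}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tw]{Remark}
\newtheorem{ex}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\Hilb}[1]{\operatorname{Hilb}_{#1}}
\newcommand{\Perm}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
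\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\KTh}{K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Adams powers and the McKay correspondence]{Adams powers and tensor products under the McKay correspondence for Hilbert schemes of points on any surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth quasiprojective surface $S$, the McKay correspondence identifies the K-theory of the Hilbert scheme of $n$ points with the $\Perm_n$-equivariant K-theory of $S^n$. We give an explicit formula for the operator induced by any Adams power of any tautological bundle. It holds with integer coefficients and equivariantly. For the affine plane it yields the formula conjectured by Boissi\`ere and proved by Koncki and Zielenkiewicz. We also compute the whole induced product, for every $S$, in terms of Hausel--Letellier--Rodriguez-Villegas polynomials. For the plane we show that the forgotten symmetric functions multiply as conjugacy classes in the graded class algebra of $\Perm_n$.
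\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $S$ be a smooth quasiprojective complex surface. The Hilbert scheme $\Hilb n(S)$ of $n$ points on $S$ is a crepant resolution of the symmetric product $S^n/\Perm_n$. Theorems of Bridgeland, King and Reid \cite{BKR} and of Haiman \cite{H1} give an isomorphism of groups
$$\Theta\colon \KTh_{\Perm_n}(S^n)\to \KTh(\Hilb n(S))\,,$$
the K-theoretical McKay correspondence. It does not preserve tensor products. This leads to two problems, which were considered for the affine plane in \cite{Bo1,KZ}.
\begin{enumerate}[A)]
\item Given $F\in\KTh(\Hilb n(S))$, compute the operator $\cE_F(E)=\Theta^{-1}(F\otimes\Theta E)$.
\item Compute the product $E_1\odot E_2=\Theta^{-1}(\Theta E_1\otimes\Theta E_2)$.
\end{enumerate}
The basic case of A) is $F=\psi^k\cA^{[n]}$, an Adams power of the tautological bundle attached to a vector bundle $\cA$ on $S$.

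For $S=\Aa^2$ the source of $\Theta$ is the group $\Lambda^n$ of symmetric functions of degree $n$. Boissi\`ere \cite{Bo1} conjectured that
\begin{equation}\label{eq:B}
\cE_{\psi^k\cO^{[n]}}=\frac1k\Coeff\Big(z^0;\ \sum_{r\ge1}rp_rz^r\cdot\exp\Big(k\sum_{r\ge1}z^{-r}\frac{\partial}{\partial p_r}\Big)\Big)
\end{equation}
and proved the case $k=1$. The general case is the main theorem of Koncki and Zielenkiewicz \cite{KZ}, who also express the structure constants of $\odot$ as Taylor coefficients of certain rational functions. In the torus-equivariant theory of the plane, the Adams powers act by elements of the elliptic Hall algebra \cite{FHHSY,SV}, for which Negu\c t \cite{Ne} gave integral formulas. The equivariant product on the plane is closely related to the super nabla operator of \cite{BHIR}.

For other surfaces, Scala \cite{Sc} and Krug \cite{Kr} described the images under $\Theta^{-1}$ of tautological bundles and of their tensor products. The cohomological analogue of A) goes back to Lehn \cite{Le} and to Li, Qin and Wang \cite{LQW}. Closed formulas including the canonical class were found recently by Li and Shi \cite{LiS} and by Mozgovoy \cite{Mo}. These formulas use Nakajima's basis, which differs from the one given by $\Theta$ already for the plane \cite{Bo2}.

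We solve both problems for every $S$. Let $\beta$ be a class on $S$ whose coefficients are symmetric functions of degree $m$ in two alphabets $X,Y$. It defines an operator $\langle\beta\rangle_1$, which restricts to the locus where $m$ points coincide, contracts with $\beta$ along $Y$, and pushes forward again (Definition \ref{df:op}). Put
$$\eta(z)=\sum_{a\in\ZZ}\eta_az^a=\exp\Big(\sum_{r\ge1}\frac{p_r[Y]z^{-r}-p_r[X]z^r}{r}\Big)\,.$$

\begin{tw*}
For every $S$, $\cA$ and $k\ge1$, with rational coefficients,
$$\cE_{\psi^k\cA^{[n]}}=\Big\langle\frac{\psi^k\cA}{\theta^k(\Omega_S)}\,\big(1-W^{(k)}(\Omega_S)\big)\Big\rangle_1\,,$$
where $\theta^k$ is Bott's class and
\begin{equation}\label{eq:closed}
\begin{split}
W^{(k)}(\Omega_S)={}&\sum_{\substack{s\in\NN^{\ZZ/k}\\ \min s=0}}\omega_S^{\,s_1+\dots+s_k}\prod_{i\in\ZZ/k}\eta_{s_i-s_{i-1}}\\
&-\frac{k^3-k}{24}\,\lambda_{-1}(\Omega_S)\Coeff\big(z^0;\ \eta^k\cdot(z\partial_z)^2\log\eta\big)\,.
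\end{split}
\end{equation}
\end{tw*}

For the plane this is \eqref{eq:B}. The main result, Theorem \ref{tw:main}, is stronger. It has no denominators, and it holds equivariantly for any linear algebraic group acting on $S$. Theorem \ref{tw:product} solves B), and hence A) for arbitrary $F$, in the same generality. It writes $E_1\odot E_2$ as $E_1\otimes E_2$ plus terms supported on diagonals, whose coefficients are the polynomials of \cite{HLV} for a sphere with three punctures. For the plane, Theorem \ref{tw:plane} gives a basis in which the structure constants count factorisations of permutations. All these statements concern classes in K-theory. We do not construct complexes lifting them.

The proofs rest on a reduction to the plane. The kernels of our operators are sheaves on powers of $S$ which are compatible with \'etale maps. We show that the class of any such sheaf is determined by its characters on disjoint unions of planes. This is related to the universality theorem of Ellingsrud, G\"ottsche and Lehn \cite{EGL} and to Okounkov's factorisation lemma \cite[Section 5.3]{Ok}, see also \cite{Re}. Here we need the K-theory classes themselves, with their equivariant structure and their dependence on $\Omega_S$, and we give a direct argument.

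Sections \ref{s:K}--\ref{s:Hilb} contain the background. The main theorem is stated in Section \ref{s:McKay} and proved in Section \ref{s:red}. Section \ref{s:mult} treats the product. Appendix \ref{s:app} proves Negu\c t's formula in the form that we use.

\section{K-theory}\label{s:K}
Varieties are complex, quasiprojective and possibly disconnected, and $\NN=\{0,1,\dots\}$. If a linear algebraic group $G$ acts on a smooth variety $U$, then $\KTh_G(U)$ is the Grothendieck ring of equivariant coherent sheaves, and $R(G)=\KTh_G(\mathrm{pt})$. Coefficients are integers unless we say otherwise. All operations on classes are derived.

Characters of $\GL_2$ are symmetric Laurent polynomials in $q,t$. We put
$$Q=qt\,,\qquad M=(1-q)(1-t)\,,\qquad \theta^k=\frac{(1-q^k)(1-t^k)}{M}\,,$$
so that $R(\GL_2)=\ZZ[M,Q^{\pm1}]$. For $\beta\in R(\GL_2)$, let $\beta(\Omega_S)$ be the class obtained by sending $q+t$ to the cotangent bundle. Thus $Q(\Omega_S)=\omega_S$ and $M(\Omega_S)=\lambda_{-1}(\Omega_S)$. The class $\theta^k(\Omega_S)$ has rank $k^2$, so it is invertible in $\KTh(S)_\QQ$.

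We treat virtual representations as $\ZZ/2$-graded representations. Permutations of tensor factors obey the Koszul sign rule, and traces are supertraces. If $h$ acts on $\bigotimes_bV_b$ and permutes the factors, then
\begin{equation}\label{eq:cycle}
\tr(h)=\prod_c\tr(h_c)\,.
\end{equation}
Here $c$ runs over the cycles of $h$, and $h_c$ is $h^{|c|}$ acting on one factor belonging to $c$. In particular, the class of the tensor product depends only on the classes of the factors.

Let $p_r\in R(\Perm_r)$ be the virtual character equal to $r$ on $r$-cycles and to $0$ elsewhere.

\begin{lemma}\label{lem:loc}
Let a finite group $H$ act on $S^r$ through a homomorphism $H\to\Perm_r$, and let $i\colon S\to S^r$ be the diagonal. If $\xi\in\KTh_H(S^r)_\QQ$ is a multiple of $p_r$, then
$$\xi=i_*\big(\theta^r(\Omega_S)^{-1}\,i^*\xi\big)\,.$$
\end{lemma}
\begin{proof}
The element $\epsilon=p_r/r$ is idempotent and $\epsilon\xi=\xi$. By \cite{Vi}, for a smooth $H$-variety $U$ we have $\KTh_H(U)_\CC=\big(\bigoplus_h\KTh(U^h)_\CC\big)^H$, and a class function acts on the summand of $h$ by its value at $h$. An $r$-cycle fixes no point of $U=S^r\setminus i(S)$, so $\epsilon\KTh_H(U)_\QQ=0$. Hence $\xi=i_*y$ with $y=\epsilon y$. Then $i^*\xi=\lambda_{-1}(N^\vee)\,y$, where $N^\vee=\Omega_S\otimes(\CC^r/\CC)$. The trace of an $r$-cycle on $\lambda_{-1}(N^\vee)$ is $\prod_{\zeta^r=1,\,\zeta\ne1}(1-\zeta q)(1-\zeta t)=\theta^r$. Thus $i^*\xi=\theta^r(\Omega_S)\,y$.
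\end{proof}

\section{Combinatorics}\label{s:comb}
\subsection{Symmetric functions}
We follow \cite{Mac} and identify $\Lambda^n$ with $R(\Perm_n)$ by the Frobenius map. Different copies of $\Perm_n$ correspond to different alphabets $X,Y,Z$. The plethysm $p_r[-]$ raises all variables, including $q$, $t$ and $z$, to the $r$-th power, and $\Exp[-]=\exp\sum_rp_r[-]/r$. Thus $\eta(z)=\Exp[-zX+Y/z]$.

Let $\beta$ be a virtual representation of $L\times\Perm_m^j$, for some group $L$, and let $g\in R(\Perm_r)$. Formula \eqref{eq:cycle} gives
\begin{equation}\label{eq:pleth}
\Ind_{\Perm_m^j\wr\Perm_r}^{\Perm_{rm}^j}\big(g\otimes\beta^{\otimes r}\big)=g[\beta]\,.
\end{equation}

\subsection{Macdonald polynomials}
The facts below can be found in \cite[Section 3.5]{H3}. The modified Macdonald polynomials $\tH_\mu$, $\mu\vdash n$, form a basis of $\Lambda^n\otimes\QQ(q,t)$. They are characterised by $\langle\tH_\mu,s_n\rangle=1$ and
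\begin{equation}\label{eq:tri}
\tH_\mu[X(1-q)]\in\operatorname{span}\{s_\lambda:\lambda\ge\mu\}\,,\qquad
\tH_\mu[X(1-t)]\in\operatorname{span}\{s_\lambda:\lambda\ge\mu'\}\,.
\end{equation}
Let $\tH^*_\mu$ be obtained from $\tH_\mu$ by inverting $q$ and $t$. With $a$ and $l$ denoting the arm and leg of a cell, put
$$B_\mu=\sum_i\sum_{j=1}^{\mu_i}t^{i-1}q^{j-1}\,,\qquad
w_\mu=\prod_{\text{cells of }\mu}(1-q^{a+1}t^{-l})(1-q^{-a}t^{l+1})\,.$$
The Cauchy identity reads
\begin{equation}\label{eq:Cauchy}
\sum_\mu\frac{\tH_\mu[X]\,\tH^*_\mu[Y]}{w_\mu}=\Exp\Big[\frac{XY}M\Big]\,.
\end{equation}
For $qt=1$ the function $\tH_\mu$ is a scalar multiple of $s_\mu[X/(1-q)]$.

\subsection{The series $W^{(k)}$ and $C^{(k)}$}
\begin{df}
For $k\ge1$, let $W^{(k)}$ be the constant term in $z_1,\dots,z_k$ of
\begin{equation}\label{eq:W}
\frac{\sum_{j=1}^kQ^{j-1}z_j/z_1}{\prod_{i<k}(1-Qz_{i+1}/z_i)}\cdot\prod_{i<j}\frac{(1-z_j/z_i)(1-Qz_j/z_i)}{(1-qz_j/z_i)(1-tz_j/z_i)}\cdot\prod_{i=1}^k\eta(z_i)\,,
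\end{equation}
where the fractions are expanded in the ratios $z_{i+1}/z_i$. With $\operatorname{mob}$ the M\"obius function, put
$$C^{(k)}=\frac1{\theta^k}\sum_{r\mid k}\operatorname{mob}(r)\,p_r\big[1-W^{(k/r)}\big]\,.$$
We write $W^{(k)}_m$ and $C^{(k)}_m$ for the parts of degree $m$ in $X$.
\end{df}
These parts also have degree $m$ in $Y$. In each degree, $\prod\eta(z_i)$ is a Laurent polynomial in the $z_i$. Therefore $W^{(k)}_m\in\ZZ[M,Q]\otimes\Lambda^m\otimes\Lambda^m$, and $W^{(k)}_0=1$. M\"obius inversion gives
\begin{equation}\label{eq:Mob}
\frac{1-W^{(k)}}{M\theta^k}=\sum_{r\mid k}p_r\Big[\frac{C^{(k/r)}}M\Big]\,.
\end{equation}

An \emph{excursion} of length $k$ is a sequence $s=(s_0,\dots,s_k)$ in $\NN$ with $s_0=s_k=0$. Put $|s|=\sum s_i$ and $\tau(s)=\min\{i\ge1:s_i=0\}$. The first fraction in \eqref{eq:W} equals
\begin{equation}\label{eq:exc}
\sum_s\tau(s)\,Q^{|s|}\prod_{i=1}^kz_i^{\,s_{i-1}-s_i}\,.
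\end{equation}
The next statement is \cite[Theorem 1.2]{Ne} in a different normalisation. It is proved in Appendix \ref{s:app}.

\begin{pro}\label{pro:Negut}
We have
$$\sum_\mu\frac{\tH_\mu[X]\,\tH^*_\mu[Y]}{w_\mu}\,p_k[1-MB_\mu]=W^{(k)}\cdot\Exp\Big[\frac{XY}M\Big]\,.$$
\end{pro}

\begin{pro}\label{pro:closed}
Formula \eqref{eq:closed} holds in $\KTh(S)$, in each degree $m$.
\end{pro}
\begin{proof}
The class $M(\Omega_S)$ has rank zero and trivial determinant, so it is a combination of classes of points. It is therefore killed by all classes of rank zero. Hence we only need $W^{(k)}$ modulo $M^2$ and $M(1-Q)$. That is, we need its value at $M=0$ and its derivative in $M$ at $M=0$, $Q=1$.

We have $\frac{(1-x)(1-Qx)}{(1-qx)(1-tx)}=1-\frac{Mx}{(1-qx)(1-tx)}$. So \eqref{eq:exc} gives
$$W^{(k)}\big|_{M=0}=\sum_s\tau(s)\,Q^{|s|}\prod_i\eta_{s_i-s_{i-1}}\,.$$
Rotation by $j$ is a bijection from the pairs $(s,j)$ with $0\le j<\tau(s)$ to the elements of $\NN^{\ZZ/k}$ with minimum $0$. This yields the first term of \eqref{eq:closed}.

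Now let $qt=1$. The term of $\mu$ in \eqref{eq:Cauchy} becomes $s_\mu[X/(1-q)]\,s_\mu[Y/(1-t)]$, so
$$\sum_\mu s_\mu[X]s_\mu[Y]\,p_k[1-MB_\mu]=W^{(k)}[(1-q)X,(1-t)Y]\cdot\Exp[XY]\,.$$
The left side is obtained from the case $k=1$ by replacing $q$ with $q^k$. Since $W^{(1)}=\eta_0$, it follows that
$$W^{(k)}\big|_{Q=1}=\Coeff\big(z^0;\ \eta(z)\eta(qz)\cdots\eta(q^{k-1}z)\big)\,.$$
Put $q=e^h$ and rescale $z$ by $q^{-(k-1)/2}$. The product becomes
$$\eta^k\cdot\Big(1+\frac{k^3-k}{24}\,h^2\,(z\partial_z)^2\log\eta+O(h^4)\Big)\,.$$
As $M=-h^2+O(h^4)$, this yields the second term.
\end{proof}

\section{Hilbert scheme}\label{s:Hilb}
Let $\cX_n$ be the isospectral Hilbert scheme, the reduced fibre product of $\Hilb n(S)$ and $S^n$ over $S^n/\Perm_n$. Denote the projections by $p\colon\cX_n\to\Hilb n(S)$ and $\rho\colon\cX_n\to S^n$. Haiman \cite{H1} proved that $p$ is finite and flat, with invertible dualising sheaf $\omega_p$. The statement is \'etale local, so it holds for all $S$. Thus $P=p_*\cO$ is a vector bundle and $p_*\omega_p=P^\vee$. For a vector bundle $\cA$ on $S$, the tautological bundle $\cA^{[n]}$ has fibre $H^0(\xi,\cA|_\xi)$ at a subscheme $\xi$.

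Let $S=\Aa^2$, with coordinate functions of weights $q$ and $t$. The torus-fixed points of $\Hilb n(\Aa^2)$ are indexed by partitions $\mu\vdash n$. At $\mu$, the fibres of $P$ and $\cO^{[n]}$ have characters $\tH_\mu$ and $B_\mu$ \cite{H1}. The localisation formula \cite[Section 3]{H2} states that, for an equivariant bundle $F$ with fibre characters $F_\mu$,
\begin{equation}\label{eq:AB}
\chi(\Hilb n(\Aa^2),F)=\sum_{\mu\vdash n}F_\mu/w_\mu\,.
\end{equation}

\section{McKay correspondence}\label{s:McKay}
\subsection{Additive correspondence}
Let a linear algebraic group $G$, possibly trivial, act on $S$. The functor $R\rho_*p^*$ is an equivalence by \cite{BKR,H1}, see \cite[Section 1]{Sc} for general $S$. Its inverse is its left adjoint. The adjunction maps are $G$-equivariant, so we get an isomorphism
$$\Theta\colon\KTh_{G\times\Perm_n}(S^n)\to\KTh_G(\Hilb n(S))\,,\qquad \Theta E=p_*(\omega_p\otimes\rho^*E)^{\Perm_n}\,,$$
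with inverse $\rho_*p^*$. We define $\cE_F$ and $\odot$ as in the introduction.

\subsection{Kernels}\label{s:ker}
Let $d\in\{1,2\}$, and let $\cX_n^{(d)}$ be the fibre product of $d+1$ copies of $\cX_n$ over $\Hilb n(S)$. It has a proper map $\tilde\rho$ to $(S^n)^{d+1}$. For a vector bundle $F$ on $\Hilb n(S)$ put
\begin{equation}\label{eq:ker}
\cK(F)=\sum_i(-1)^i\big[R^i\tilde\rho_*\big((\cO\boxtimes\omega_p^{\boxtimes d})\otimes F\big)\big]\,.
\end{equation}
These sheaves are $\Perm_n^{d+1}$-equivariant. They are supported on the locus where the $d+1$ tuples define the same cycle, which is finite over each factor $S^n$. Any class $\cK$ of equivariant sheaves with such support defines an operation
$$(E_1,\dots,E_d)\mapsto\pr_{0*}\big(\cK\otimes\pr_1^*E_1\otimes\dots\otimes\pr_d^*E_d\big)^{\Perm_n^d}\,.$$
By flat base change and the projection formula, $\cK(F)$ defines $\cE_F$ when $d=1$, and $\cK(\cO)$ defines $\odot$ when $d=2$.

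\subsection{The main result}
\begin{df}\label{df:op}
Let $r,m\ge1$ with $rm\le n$. Let $\delta\colon S^{n-rm}\times S^r\to S^n$ repeat each of the last $r$ coordinates $m$ times. For a $\ZZ/2$-graded $G\times\Perm_m\times\Perm_m$-equivariant bundle $\beta$ on $S$ we put
$$\langle\beta\rangle_r\,E=\Ind_{\Perm_{n-rm}\times(\Perm_m\wr\Perm_r)}^{\Perm_n}\ \delta_*\big(p_r\otimes\beta^{\boxtimes r}\otimes\delta^*E\big)^{\Perm_m^r}\,.$$
The invariants are taken for the diagonal action on $\delta^*E$ and on $\beta^{\boxtimes r}$ through the second factor $\Perm_m$ (alphabet $Y$). The first factor (alphabet $X$) gives the action used in the induction. For $rm>n$ the operator is zero. The operator $\langle\beta\rangle_1$ is additive in $\beta$, and we extend it to sums over $m$.
\end{df}

\begin{tw}\label{tw:main}
Each $C^{(k)}_m$ lies in $R(\GL_2)\otimes\Lambda^m\otimes\Lambda^m$. Let $\cA$ be a $G$-equivariant vector bundle on a smooth quasiprojective $G$-surface $S$. For all $k,n\ge1$ we have
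$$\cE_{\psi^k\cA^{[n]}}=\sum_{r\mid k}\ \sum_{m\ge1}\Big\langle\psi^{k/r}\cA\otimes C^{(k/r)}_m(\Omega_S)\Big\rangle_r$$
as endomorphisms of the integral K-group $\KTh_{G\times\Perm_n}(S^n)$.
\end{tw}

The theorem in the introduction follows from it, see Section \ref{s:rat}.

\begin{ex}
We have $C^{(1)}=\sum_{m\ge1}(-1)^{m-1}e_m[X]h_m[Y]$. Applying $\cE_{\cA^{[n]}}$ to $\cO$ gives the class of the complex by which Scala \cite{Sc} describes $\Theta^{-1}\cA^{[n]}$.
\end{ex}

\begin{ex}\label{ex:plane}
Let $S=\Aa^2$ and identify classes with symmetric functions by restriction to the origin. The Koszul resolution of the diagonal gives, torus-equivariantly,
$$\langle g[X]\,g'[Y]\rangle_1=M^{-1}g[MX]\,g'^{\perp}\,,$$
where $g'^\perp$ is adjoint to multiplication by $g'$. At $q=t=1$ the function $M^{-1}p_\lambda[MX]$ becomes $r^2p_r$ if $\lambda=(r)$, and $0$ if $\lambda$ has several parts. Moreover $\theta^k=k^2$ and $W^{(k)}=\Coeff(z^0;\eta^k)$. The part of $\eta^k$ linear in the $p_r[X]$ is $-k\sum_rp_r[X]z^r/r\cdot\Exp[kY/z]$. Since $p_r^\perp=r\,\partial/\partial p_r$, we recover \eqref{eq:B}.
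\end{ex}

\begin{rem}
The formula in the introduction cannot be read over $\ZZ$. For $k=m=2$ and $q=t=1$, the degree $m$ part of $(1-W^{(k)})/\theta^k$ is $-\frac14(s_2+3s_{11})[X]\,(3s_2+s_{11})[Y]$. The terms with $r>1$ in Theorem \ref{tw:main} account for these denominators.
\end{rem}

\section{Reduction to the affine plane}\label{s:red}
Fix $n\ge1$, $e\ge0$ and $d\in\{1,2\}$. Put
$$L=\GL_2\times\GL_e\,,\qquad I=\{1,\dots,n\}\times\{0,\dots,d\}\,,\qquad\Gamma=\Perm_n^{d+1}\,.$$

\subsection{Natural sheaves}
A \emph{family} is a smooth morphism $\cS\to T$ of relative dimension two between smooth varieties, together with a vector bundle $\cA$ of rank $e$ on $\cS$. A \emph{morphism} $f$ from $\cS'\to T'$ to $\cS\to T$ is a commutative square, \'etale on the fibres, with an isomorphism $f^*\cA\simeq\cA'$. Let $\cS^I$ be the fibre power over $T$. Let $U_f\subset\cS'^I$ be the open set of tuples in which $f$ does not identify two distinct points.

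The \emph{model} is $\Aa^2$ over a point, with the trivial bundle. The group $L$ acts on it. A \emph{chart} is a morphism $c$ to the model. It induces a smooth map to $(\Aa^2)^I$. Every point of $\cS^I$ lies in $U_c$ for some chart $c$ defined on an open subset of $\cS$. To see this, choose two functions with suitable $1$-jets at the given points of $\cS$, and trivialise $\cA$ near those points.

\begin{df}
A \emph{natural sheaf} $\cF$ consists of a $\Gamma$-equivariant coherent sheaf $\cF_\cS$ on $\cS^I$ for every family, and equivariant isomorphisms $f^*\cF_\cS\simeq\cF_{\cS'}$ over $U_f$, compatible with composition. Maps of natural sheaves must commute with these isomorphisms.
\end{df}

To check that a canonical comparison map $f^*\cF_\cS\to\cF_{\cS'}$ is invertible, it suffices to treat those $f$ for which $\cS'^I\to\cS^I$ is smooth. Indeed, for a general $f$ we can choose a chart $c$ and compare $c$ with $c\circ f$. Hence constructions commuting with flat pullback preserve naturality. In particular, natural sheaves form an abelian category. If a linear algebraic group acts on a family, then naturality for the action map and for the projection makes $\cF_\cS$ equivariant.

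The sheaves in \eqref{eq:ker}, formed with relative Hilbert schemes, are natural when $F$ is a Schur functor of $\cA^{[n]}$. Indeed, an \'etale map which is injective on the support of a finite subscheme maps it isomorphically onto its image. So over $U_f$ the scheme $\cX_n^{(d)}$, with its sheaves, is obtained by base change, and flat base change applies to $R^i\tilde\rho_*$.

For a set partition $\pi$ of $I$, let $\Delta_\pi\colon\cS^\pi\to\cS^I$ be the diagonal. Let $\cS^\pi_\circ\subset\cS^\pi$ be the \emph{stratum} of tuples of distinct points. We use natural sheaves on strata, and on open unions of strata, in the evident sense. Let $\Gamma_\pi\subset\Gamma$ be the stabiliser of $\pi$, and put $H_\pi=L^\pi\rtimes\Gamma_\pi$.

The group $H_\pi$ acts on the surface $\Aa^2\times\pi$ and on $I$. It preserves the component $A_\pi\simeq(\Aa^2)^I$ of $(\Aa^2\times\pi)^I$ on which each $i\in I$ goes to the plane of its own block. It also fixes the origin $o_\pi\in A_\pi$. Every point of $\cS_\circ^\pi$ is linked to $o_\pi$ by a chart and a map $\Aa^2\times\pi\to\Aa^2$ made of translations. So the fibre dimension of a natural sheaf is constant on each stratum and independent of the family. In particular, its support is a union of strata.

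We call $\pi$ \emph{balanced} if each block $b$ meets all $d+1$ copies of $\{1,\dots,n\}$ in the same number $m_b$ of elements, the \emph{size} of $b$. The balanced strata form the closed locus of Section \ref{s:ker}. Let $\cN_n$ be the Grothendieck group of natural sheaves supported there. An identity in $\cN_n$ gives an identity of operations for all $S$, $G$ and $\cA$.

\subsection{D\'evissage}
A representation $V$ of $H_\pi$ defines a $\Gamma_\pi$-equivariant bundle $V_\cS$ on $\cS^\pi$, associated with the frames of $\Omega_{\cS/T}$ and $\cA$. We obtain a natural sheaf
$$\cM(\pi,V)=\Ind_{\Gamma_\pi}^\Gamma\Delta_{\pi*}V_\cS\,.$$

\begin{lemma}\label{lem:Rees}
A natural $\Gamma_\pi$-equivariant vector bundle $\cV$ on $\cS^\pi_\circ$ has a finite natural filtration whose quotients have the form $V_\cS$.
\end{lemma}
\begin{proof}
Put $C=\cS^\pi_\circ$. Each block $b$ gives a section $x_b$ of $\cS\times_TC\to C$. Let $\cD_b\to C\times\Aa^1$ be the deformation to the normal bundle of $x_b$, equipped with the pullback of $\cA$. It is a family with a $\Gm$-action and an equivariant section. Over $C\times1$ it is $\cS\times_TC$ with the section $x_b$. Over $C\times0$ it is the relative tangent bundle at $x_b$ with its zero section, and there $\cA$ is constant along the fibres. Put $\cD=\coprod_b\cD_b$. The sections give a map $\sigma\colon C\times\Aa^1\to\cD^\pi_\circ$, and $\mathcal R=\sigma^*\cV_\cD$ is a $\Gm\times\Gamma_\pi$-equivariant vector bundle.

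The projection $\cD|_{C\times1}\to\cS$ is a morphism of families which keeps the marked points distinct. Hence $\mathcal R|_{C\times1}=\cV_\cS$. Let $V$ be the fibre of $\cV_{\Aa^2\times\pi}$ at $o_\pi$, a representation of $H_\pi$. Over the $L^\pi$-torsor of frames, $\cD|_{C\times0}$ becomes the constant family $\Aa^2\times\pi$. By naturality and descent, $\mathcal R|_{C\times0}=V_\cS$. Here $\Gm$ acts through the scalars in $\GL_2$, embedded diagonally in $L^\pi$.

By the Rees construction, $\mathcal R$ determines a filtration of $\mathcal R|_{C\times1}$ by subbundles. Its quotients are the weight spaces of $\mathcal R|_{C\times0}$. They come from the weight spaces of $V$, which are subrepresentations because the scalars are central in $H_\pi$. A morphism of families induces a morphism of deformation spaces compatible with all these identifications. So the filtration is natural.
\end{proof}

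\begin{lemma}\label{lem:gen}
The classes $\cM(\pi,V)$ with $\pi$ balanced generate $\cN_n$.
\end{lemma}
\begin{proof}
We use induction on the number of strata in the support of $\cF$. Among them choose $\pi$ with the largest number of blocks. The union $\Sigma$ of the strata of the support not conjugate to $\pi$ is closed. Let $j$ be the inclusion of its complement.

The sheaf $j^*\cF$ is supported on the disjoint union of the strata conjugate to $\pi$, which is smooth and closed in this complement. Filter $j^*\cF$ by the powers of the ideal of that union. The length of the filtration is bounded by its length on the model. The quotients are induced from natural sheaves on $\cS^\pi_\circ$, which have constant fibre dimension and so are vector bundles. By Lemma \ref{lem:Rees}, $j^*\cF$ has a finite natural filtration with quotients $j^*\cM(\pi,V)$.

A natural subsheaf $\mathcal G\subset j^*\cF$ extends to the natural coherent subsheaf
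$$\ker\big(\cF\to j_*(j^*\cF/\mathcal G)\big)\subset\cF\,.$$
We may therefore assume that $j^*\cF\simeq j^*\cM(\pi,V)$. Extend the graph of this isomorphism to a natural subsheaf of $\cF\oplus\cM(\pi,V)$. Its two projections have kernels and cokernels supported on $\Sigma$, and induction applies to them.
\end{proof}

Let $\ch_\pi\cF$ be the character of $H_\pi$ on $H^0(A_\pi,\cF_{\Aa^2\times\pi})$. The central scalars have finite-dimensional weight spaces, and their weights are bounded below. So $\ch_\pi\cF$ is a formal Laurent series with coefficients in $R(H_\pi)$, and $\ch_\pi$ is additive on $\cN_n$. For the partition $\hat1$ with one block we write simply $\ch$.

\begin{pro}\label{pro:univ}
Let $\xi\in\cN_n$ satisfy $\ch_\pi\xi=0$ for every balanced $\pi\ne\hat1$. Then $V=M\cdot\ch\xi$ lies in $R(L\times\Gamma)$, and $\xi=\cM(\hat1,V)$.
\end{pro}
\begin{proof}
Write $\xi=\sum_\pi\cM(\pi,V_\pi)$, with $V_\pi\in R(H_\pi)$ and one $\pi$ from each $\Gamma$-orbit. Choose $\pi$ with $V_\pi\neq0$ and with as many blocks as possible. The diagonal $\Delta_{\pi'}$ meets $A_\pi$ only if $\pi'$ refines $\pi$. Hence $\ch_\pi\xi$ is $V_\pi$ times the character of $\CC[(\Aa^2)^\pi]$. This character has lowest term $1$, so $\ch_\pi\xi\ne0$, and thus $\pi=\hat1$. Finally, $\CC[\Aa^2]$ has character $1/M$.
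\end{proof}

\subsection{Proof of Theorem \ref{tw:main}}
Take $d=1$ and $e=\operatorname{rk}\cA$, and let $A$ be the standard representation of $\GL_e$. Since $\psi^k$ is an alternating sum of hook Schur functors, $\cK(\psi^k\cA^{[n]})$ is a class $\cK^k_n\in\cN_n$. Put
$$\kappa^k_n=\ch\cK^k_n\,,\qquad\beta^k_m=\psi^kA\cdot C^{(k)}_m\,,\qquad \iota_n=h_n[XY/M]\,.$$
By \eqref{eq:AB} and \eqref{eq:Cauchy} we have $\ch\cK(\cO)=\iota_n$. Adding Proposition \ref{pro:Negut} and \eqref{eq:Mob}, we get
\begin{equation}\label{eq:kappa}
\sum_n\kappa_n^k=\psi^kA\cdot\frac{1-W^{(k)}}{M\theta^k}\Exp\Big[\frac{XY}M\Big]=\sum_{r\mid k}\sum_{m\ge1}p_r\Big[\frac{\beta^{k/r}_m}M\Big]\Exp\Big[\frac{XY}M\Big]\,.
\end{equation}

\emph{Step 1: characters of the kernel.} Let $\pi$ be balanced and $h\in H_\pi$. For a cycle $c$ of $h$ on the set of blocks, let $m_c$ be the size of its blocks. The element $h^{|c|}$ acts on one of these blocks through some $h_c\in L\times\Perm_{m_c}^2$. We claim that
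\begin{equation}\label{eq:rule}
\ch_\pi\cK_n^k(h)=\sum_{c\,:\ |c|\text{ divides }k}|c|\;\kappa_{m_c}^{k/|c|}(h_c)\prod_{c'\ne c}\iota_{m_{c'}}(h_{c'})\,.
\end{equation}
Consider $F(u,v)=\sum_{i,j}u^i(-v)^j\operatorname{Sym}^i\cA^{[n]}\otimes\bigwedge^j\cA^{[n]}$. As classes,
$$F(u,u)=1\,,\qquad u\partial_uF\big|_{v=u}=\sum_{k\ge1}u^k\,\psi^k\cA^{[n]}\,.$$
The preimage of $A_\pi$ in $\cX_n^{(1)}$ is $\prod_b\cX^{(1)}_{m_b}(\Aa^2)$, and on it $\cA^{[n]}=\bigoplus_b\cA^{[m_b]}$. So $F$ is the graded tensor product of the corresponding bundles on the factors. By the K\"unneth formula and \eqref{eq:cycle},
$$\ch_\pi\cK(F(u,v))(h)=\prod_c\ch\cK\big(F(u^{|c|},v^{|c|})\big)(h_c)\,.$$
Applying $u\partial_u$ and setting $v=u$ proves \eqref{eq:rule}.

\emph{Step 2: characters of the diagonal terms.} A \emph{configuration} is a balanced partition with $r$ marked blocks of size $m$ and with all other blocks of size one. For $\beta\in R(L\times\Perm_m^2)$, let $\mathcal T_{n,r,m}(\beta)\in\cN_n$ be the sum, over all configurations, of the direct images of $p_r\otimes\beta^{\boxtimes r}$ under the corresponding diagonals. Here $\beta$ sits on the marked blocks and $\cO$ on the others. This class is induced from $\Perm_{n-rm}\times(\Perm_m^2\wr\Perm_r)$. By Frobenius reciprocity it defines the operator $\langle\beta(\Omega_S,\cA)\rangle_r$. By \eqref{eq:pleth},
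\begin{equation}\label{eq:T}
\sum_n\ch\mathcal T_{n,r,m}(\beta)=p_r[\beta/M]\Exp[XY/M]\,.
\end{equation}

A configuration contributes to the trace of $h\in H_\pi$ only if it refines $\pi$, is fixed by $h$, and has its marked blocks permuted cyclically. In that case $p_r$ contributes the factor $r$. The marked blocks then lie in the blocks of a single cycle $c$. Each block of $c$ contains $r/|c|$ of them, and $h_c$ permutes these cyclically. An $h$-fixed configuration is determined by its restrictions to one block from each cycle. So \eqref{eq:cycle} gives
\begin{equation}\label{eq:ruleT}
\ch_\pi\mathcal T_{n,r,m}(\beta)(h)=\sum_{c\,:\ |c|\text{ divides }r}|c|\;\ch\mathcal T_{m_c,\,r/|c|,\,m}(\beta)(h_c)\prod_{c'\ne c}\iota_{m_{c'}}(h_{c'})\,.
\end{equation}
The factor $|c|$ is the ratio of the values $r$ and $r/|c|$ of $p_r$ and $p_{r/|c|}$.

\emph{Step 3: induction.} We prove by induction on $n$, for all $k$ at once, that $\beta_n^k\in R(L\times\Perm_n^2)$ and
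\begin{equation}\label{eq:goal}
\cK^k_n=\sum_{r\mid k}\ \sum_{1\le m\le n/r}\mathcal T_{n,r,m}(\beta_m^{k/r})\,.
\end{equation}
Every term with $(r,m)\ne(1,n)$ has $m<n$, so it is already defined. Let $\xi$ be $\cK_n^k$ minus these terms. If $\pi\ne\hat1$, all its blocks have size less than $n$. Sum \eqref{eq:ruleT} over $r$ and $m$, with $\beta=\beta_m^{k/r}$. By the inductive hypothesis, the result is the right side of \eqref{eq:rule}. Thus $\ch_\pi\xi=0$.

By \eqref{eq:kappa} and \eqref{eq:T} we have $\ch\xi=\beta^k_n/M$. Proposition \ref{pro:univ} shows that $\beta_n^k$ is a virtual representation and that $\xi=\mathcal T_{n,1,n}(\beta_n^k)$. This proves \eqref{eq:goal}, and with it the formula of the theorem. The case $e=1$ gives the integrality of $C_n^{(k)}$. \qed

\subsection{The rational form}\label{s:rat}
We now deduce the theorem in the introduction. Let $G$ be trivial and use rational coefficients. Apply Lemma \ref{lem:loc} to $p_r\otimes\beta^{\boxtimes r}$, with $H=\Perm_m^2\wr\Perm_r$. Then induce to $\Perm_{rm}^2$ and use \eqref{eq:pleth}. We find that the kernels of $\langle\beta\rangle_r$ and $\langle\theta^r(\Omega_S)^{-1}p_r[\beta]\rangle_1$ have the same class. So Theorem \ref{tw:main} becomes
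$$\cE_{\psi^k\cA^{[n]}}=\Big\langle\psi^k\cA\cdot\sum_{r\mid k}\frac{p_r[C^{(k/r)}]}{\theta^r}(\Omega_S)\Big\rangle_1\,.$$
Since $p_r[M]=M\theta^r$, the inner sum is $(1-W^{(k)})/\theta^k$ by \eqref{eq:Mob}. Proposition \ref{pro:closed} completes the proof. \qed

\section{Multiplicative structure}\label{s:mult}
\subsection{An arbitrary surface}
Define $\HH_m$, of degree $m$ in each of $X,Y,Z$, by
\begin{equation}\label{eq:HLV}
\sum_\mu\frac{\tH_\mu[X]\,\tH_\mu^*[Y]\,\tH^*_\mu[Z]}{w_\mu}=\Exp\Big[\frac1M\sum_{m\ge1}\HH_m\Big]\,.
\end{equation}
After inverting $q,t$ and replacing $X$ with $-X/Q$, the left side is the series of Hausel, Letellier and Rodriguez-Villegas \cite{HLV} for genus zero and three punctures. Mellit \cite{Me} proved that the $\HH_m$ have no denominators. This also follows from the proof below.

For $\lambda\vdash n$ of length $l$, let $\delta_\lambda\colon S^l\to S^n$ repeat the $i$-th coordinate $\lambda_i$ times. Let $\Perm_\lambda$ be the Young subgroup, and let $N_\lambda$ be its extension by the permutations of equal parts. Put $\HH_\lambda=\HH_{\lambda_1}\boxtimes\dots\boxtimes\HH_{\lambda_l}$.

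\begin{tw}\label{tw:product}
Each $\HH_m$ lies in $R(\GL_2\times\Perm_m^3)$. For every smooth quasiprojective $G$-surface $S$ and all $E_1,E_2\in\KTh_{G\times\Perm_n}(S^n)$ we have
$$E_1\odot E_2=\sum_{\lambda\vdash n}\Ind_{N_\lambda}^{\Perm_n}\ \delta_{\lambda*}\big(\HH_\lambda(\Omega_S)\otimes\delta_\lambda^*E_1\otimes\delta_\lambda^*E_2\big)^{\Perm_\lambda\times\Perm_\lambda}\,.$$
The two groups $\Perm_\lambda$ act on $\delta_\lambda^*E_1$ and $\delta_\lambda^*E_2$, and on $\HH_\lambda$ through $Y$ and $Z$, respectively.
\end{tw}
\begin{proof}
Take $d=2$ and $e=0$, and let $\cK_n=\cK(\cO)\in\cN_n$. Let $\pi_\lambda$ be a balanced partition with blocks of sizes $\lambda_i$. By Frobenius reciprocity, it suffices to show that
$$\cK_n=\cM_n\,,\qquad\text{where }\cM_n=\sum_{\lambda\vdash n}\cM(\pi_\lambda,\HH_\lambda)\,.$$
We prove this, together with the integrality of $\HH_n$, by induction on $n$. The terms with $\lambda\neq(n)$ are already defined. Let $\xi$ be $\cK_n$ minus these terms.

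Let $\pi\ne\hat1$. The preimage of $A_\pi$ in $\cX^{(2)}_n$ is a product over the blocks. The K\"unneth formula and \eqref{eq:cycle} give $\ch_\pi\cK_n(h)=\prod_c\ch\cK_{m_c}(h_c)$. The subtracted terms are sums over balanced partitions, and those refining $\pi$ are chosen independently in each block of $\pi$. So their sections over $A_\pi$ also form a graded tensor product over the blocks, with character $\prod_c\ch\cM_{m_c}(h_c)$. By induction $\ch_\pi\xi=0$.

By \eqref{eq:AB}, $\ch\cK_n$ is the degree $n$ part of the left side of \eqref{eq:HLV}. By \eqref{eq:pleth}, the subtracted terms account for the whole degree $n$ part of the right side except $\HH_n/M$. Hence $M\ch\xi=\HH_n$, and Proposition \ref{pro:univ} applies.
\end{proof}

Since $\cE_F(E)=\Theta^{-1}F\odot E$, the theorem describes $\cE_F$ for every $F$.

\begin{ex}
We have $\HH_1=XYZ$, so the term $\lambda=(1^n)$ is $E_1\otimes E_2$. A short computation gives $\HH_2=-Q^{-1}s_2[X]s_{11}[Y]s_{11}[Z]$. Thus for $n=2$, with $\delta$ the diagonal and $(-)^-$ the anti-invariant part,
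$$E_1\odot E_2=E_1\otimes E_2-\delta_*\big(\omega_S^{-1}\otimes(\delta^*E_1)^-\otimes(\delta^*E_2)^-\big)\,.$$
\end{ex}

\begin{rem}
If $G$ is trivial, then only the specialisations $t=1$ and $qt=1$ of $\HH_m$ matter, as in Proposition \ref{pro:closed}. If $\omega_S$ is also trivial, for instance on a K3 or an abelian surface, then $qt=1$ suffices. In that case \eqref{eq:HLV} involves only Schur functions.
\end{rem}

\subsection{The affine plane}
Let $S=\Aa^2$ and let $G$ be trivial. Then $\odot$ is a product on $\Lambda^n$ with unit $h_n$. The \emph{forgotten} symmetric functions $f_\lambda$ form the $\ZZ$-basis of $\Lambda^n$ dual to the elementary functions $e_\lambda$.

Put $\|\lambda\|=n-l(\lambda)$. If $\|\nu\|=\|\lambda\|+\|\mu\|$, let $a_{\lambda\mu}^\nu$ be the number of ways to write a fixed permutation of type $\nu$ as a product of permutations of types $\lambda$ and $\mu$. Otherwise put $a^\nu_{\lambda\mu}=0$. These are the structure constants of the graded class algebra of $\Perm_n$, which is $H^*(\Hilb n(\Aa^2),\ZZ)$ by Lehn and Sorger \cite{LS}. Boissi\`ere \cite{Bo2} compared K-theory and cohomology after passing to the associated graded ring. In the forgotten basis the products agree exactly.

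\begin{tw}\label{tw:plane}
For all $\lambda,\mu\vdash n$ we have
$$f_\lambda\odot f_\mu=\sum_{\nu\vdash n}a_{\lambda\mu}^\nu\,f_\nu\,.$$
In particular, $\KTh(\Hilb n(\Aa^2))$ and $H^*(\Hilb n(\Aa^2),\ZZ)$ are isomorphic rings.
\end{tw}
\begin{proof}
For a complex series $a(z)=\sum_{j\ge1}a_jz^j$ with $a_1\ne0$, let $\check a$ be its compositional inverse and put $H=1/(1-a)$. The Cauchy identity gives
$$U_a:=\prod_iH(x_i)=\sum_\lambda(-1)^{\|\lambda\|}a_\lambda f_\lambda\,,\qquad a_\lambda=\prod_ia_{\lambda_i}\,.$$
We only consider the part of degree $n$. For $a=z$ it is the unit $h_n$.

We have $U_a=\exp\sum_r\ell_rp_r$, where $\log H=\sum_r\ell_rz^r$. Write $\cE_k=\cE_{\psi^k\cO^{[n]}}$. Formula \eqref{eq:B} gives
$$\cE_kU_a=\frac1k\sum_rr\Coeff(z^r;H^k)\,p_r\cdot U_a\,.$$
This is the derivative of $U_a$ along the vector field $(\log H)^{\cdot}=\frac1kz\partial_zH^k$, that is, $\dot a=(1-a)^{-k}z\partial_za$. Differentiating $a(\check a(w))=w$, we can write this field as $\dot{\check a}=-(1-w)^{-k}\check a$. Therefore, for any $\tau_1,\dots,\tau_n\in\CC$,
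$$\exp\Big(\sum_k\tau_k\cE_k\Big)U_a=U_c\,,\qquad\check c=\check a\cdot g\,,\qquad g=\exp\Big(-\sum_k\tau_k(1-w)^{-k}\Big)\,.$$
Only $g$ modulo $w^n$ matters. The series $(1-w)^{-k}$ with $1\le k\le n$ span $\CC[w]/(w^n)$. So, given a second series $b$, we can arrange that $g\equiv\check b/w$. The operator on the left is multiplication by a class, and the case $a=z$ shows that this class is $U_b$. We conclude that
\begin{equation}\label{eq:S}
U_a\odot U_b=U_c\,,\qquad\text{where }\ \frac{\check c}w=\frac{\check a}w\cdot\frac{\check b}w\,.
\end{equation}

By a theorem of Nica and Speicher \cite[Lectures 18 and 23]{NS}, related to the formula of Goulden and Jackson \cite{GJ}, the series $c$ defined by \eqref{eq:S} has coefficients
$$c_j=\sum_{\lambda,\mu\vdash j}a_{\lambda\mu}^{(j)}\,a_\lambda b_\mu\,.$$
In a factorisation counted by $a^\nu_{\lambda\mu}$, both factors preserve the support of each cycle of the product. Hence $c_\nu=\sum a_{\lambda\mu}^\nu a_\lambda b_\mu$ for every $\nu$. Compare the coefficients of $a_\lambda b_\mu$ in \eqref{eq:S}. The signs cancel because $\|\nu\|=\|\lambda\|+\|\mu\|$.
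\end{proof}

\appendix
\section{Proof of Proposition \ref{pro:Negut}}\label{s:app}
We use a Lax operator, in the spirit of Nazarov and Sklyanin \cite{NSk}, and Macdonald's triangularity argument \cite[Chapter VI]{Mac}. Define operators $D_a$ on $\Lambda\otimes\QQ(q,t)$ by
$$D(z)g=\sum_az^aD_ag=\Exp[-zX]\,g[X+M/z]\,.$$
For an excursion $s$ of length $k$, put $D_s=Q^{|s|}D_{s_1-s_0}\cdots D_{s_k-s_{k-1}}$. Let $J_k=\sum_sD_s$, the sum over all such excursions. It is finite on each $\Lambda^n$.

\begin{lemma}\label{lem:h}
We have $J_k\tH_\mu=h_k[1-MB_\mu]\,\tH_\mu$.
\end{lemma}
\begin{proof}
Let $\mathsf L$ be the operator on $\Lambda[w]$ which applies $D(1/w)$, discards the negative powers of $w$, and replaces $w$ with $Qw$. Then $J_kg=(\mathsf L^kg)|_{w=0}$.

Let $\mu\vdash n$ and $N\ge n$, and put $v_\lambda=h_\lambda[X/(1-q)]$. Consider
$$\Pi=\Exp\Big[\frac{X(y_1+\dots+y_N)}{1-q}\Big]=\sum_\lambda v_\lambda\,m_\lambda(y)\,.$$
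Let $T_j$ be the substitution $y_j\mapsto qy_j$. We have
$$D(1/w)\Pi=\Exp[-X/w]\prod_l\frac{1-ty_lw}{1-y_lw}\cdot\Pi\,,\qquad\Exp[-y_jX]\,\Pi=T_j\Pi\,.$$
For a power series $g$, the nonnegative part of $g(1/w)/(1-y_jw)$ is $g(y_j)/(1-y_jw)$. Put $\Pi_i=\Pi/(1-ty_iw)$. Partial fractions in $w$ give
$$\mathsf L\Pi=t^N\Pi+\sum_jr_j\,T_j\Pi_j\,,\qquad\mathsf L\Pi_i=\sum_j\frac{r_j}{1-ty_i/y_j}\,T_j\Pi_j\,,$$
where $r_j=(1-t)\prod_{l\ne j}\frac{y_j-ty_l}{y_j-y_l}$. The operator $\mathsf L$ commutes with the $T_j$ and with functions of $y$. Hence $J_k\Pi$ is obtained from $\Pi$ by applying a $q$-difference operator in $y$.

Expand its coefficients as power series in the ratios $y_{i+1}/y_i$. The constant term of $r_j$ is $(1-t)t^{j-1}$. That of $r_j/(1-ty_i/y_j)$ is $(1-t)t^{j-1}$ for $j<i$, is $t^{j-1}$ for $j=i$, and is $0$ for $j>i$. With $x_j=t^{j-1}T_j$, the constant term of the difference operator for $\sum_ku^kJ_k$ is therefore
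$$\frac1{1-ut^N}\prod_j\Big(1+\frac{(1-t)ux_j}{1-ux_j}\Big)=\Exp\Big[u\Big(t^N+(1-t)\sum_jx_j\Big)\Big]\,.$$
On the monomial $y^\mu$ it acts by $\Exp[u(1-MB_\mu)]$. All other terms lower the exponents in the dominance order. Taking the coefficient of $y^\mu$, we get
$$J_kv_\mu\in h_k[1-MB_\mu]\,v_\mu+\operatorname{span}\{v_\lambda:\lambda>\mu\}\,.$$
So $J_k$ preserves the subspace defined by the first condition in \eqref{eq:tri}. It is symmetric in $q$ and $t$, so it preserves the second one too. Their intersection is spanned by $\tH_\mu$, which is thus an eigenvector. Its coefficient at $v_\mu$ is nonzero, which gives the eigenvalue.
\end{proof}

Let $R_j$ be the sum of $D_s$ over the excursions of length $j$ with $\tau(s)=j$. Put $R=\sum_{j\ge1}R_ju^j$ and $J=1+\sum_{k\ge1}J_ku^k$. Cutting an excursion at its first return gives $J=(1-R)^{-1}$. Hence the $R_j$ are diagonal in the Macdonald basis, and $u\partial_u\log J=(u\partial_uR)\,J$. By Lemma \ref{lem:h}, the operator $\sum_s\tau(s)D_s$, summed over the excursions of length $k$, acts on $\tH_\mu$ by $p_k[1-MB_\mu]$. Apply it to \eqref{eq:Cauchy}. Since
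$$D(z_1)\cdots D(z_k)\Exp\Big[\frac{XY}M\Big]=\prod_{i<j}\Exp[-Mz_j/z_i]\cdot\prod_i\eta(z_i)\cdot\Exp\Big[\frac{XY}M\Big]\,,$$
Proposition \ref{pro:Negut} follows from \eqref{eq:exc}. \qed

\end{document}
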